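# Local Anticoncentration of Gaussian Gram Hafnians via Polarization and Hyperplane Descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relative estimation of Gaussian boson sampling probabilities requires a bound on the chance that a random hafnian is small. Zhao proved such a bound for $\operatorname{haf}(X^{\mathsf T}X)$, where $X$ is a $k\times2n$ complex Gaussian matrix and $k\ge4n$. It is quadratic in the radius and uniform in the center. We give a short proof that also lowers the coefficient and extends the range to $k\ge2n$. Polarization and rotation invariance move the shifts of all arguments of a symmetric multilinear form into one argument. One edge of the matching is then forced, leaving a smaller hafnian on a hyperplane. Induction over subspaces bounds the characteristic function in terms of independent Gamma variables. No cofactor vectors, Gaussian interpolation or Wishart identities are needed.

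## 1 Introduction

Hardness arguments for approximate boson sampling produce additive estimates of output probabilities, while the underlying conjectures concern relative estimates. Passing from one to the other requires anticoncentration [1]. In Gaussian boson sampling (GBS) the amplitudes are hafnians [2, 3], so the question is how often a random hafnian falls in a small disk.

Let $X\in\mathbb C^{k\times2n}$ be a standard complex Gaussian matrix, and let $\sigma_{k,n}$ be the root mean square of $H_{k,n}=\operatorname{haf}(X^{\mathsf T}X)$. The main theorem of Zhao [4] states that, for $k\ge4n$,
$$
\sup_{z\in\mathbb C}\mathbb P\{|H_{k,n}-z|\le\varepsilon\sigma_{k,n}\}\le\min\{1,B_{k,n}\varepsilon^2\},
$$
with an explicit coefficient that is polynomial in $n$ when $n^2/k=O(\log n)$. We reprove this theorem in full, for $k\ge2n$ and with a coefficient that is strictly smaller whenever $n\ge2$ and $k\ge4n$.

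Moment calculations had earlier identified $n^2/\log n$ as the threshold for weak anticoncentration [5, 6, 7]. The local theory begins with Koehler and Leung [8], who proved anticoncentration of Gaussian permanents. They compress a Fourier test vector two coordinates at a time and compare the permanent with a product of Gamma variables. Pant [9] adapted their method to complex symmetric matrices with independent entries, and Zhao [10] adapted it to real Gram matrices. To our knowledge, the only earlier proof for complex Gram matrices is that of [4]. It alternates compression of a cofactor vector with an inverse moment inequality, obtained by a singular integration by parts on the Wishart cone and a Schur complement estimate.

The closest precursor of our argument is the real case [10, Secs. 3–6]. There one column is rotated to a coordinate axis, compression leaves that column a single possible partner, and deleting the pair removes one row. This reduction does not apply directly over $\mathbb C$. The linear maps preserving both the Gaussian law and the form $x^{\mathsf T}y$ are the real orthogonal ones, and they cannot move a typical complex vector to an axis.

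We take coordinate compression and the Gamma comparison from [8], and the forced edge from [10]. Two changes shorten the proof.

First, we use the symmetry of the hafnian in its columns to derive compression from the polarization identity. This replaces the explicit Gaussian integrals, Hölder interpolation and two-column matching expansions of [4, 8, 9, 10]. A related rotation of two Gaussian copies appears in the proof of [8, Lemma 3.2].

Second, we let the columns be Gaussian in an arbitrary complex subspace. This class of models is closed under the deletion step, so no column has to be rotated to an axis. A dimension count then replaces the whole Wishart argument.

## 2 Physical setting and Gaussian model

In GBS with $k$ equally squeezed inputs, the probability of detecting one photon in each of $2n$ given modes is proportional to $|\operatorname{haf}(Y^{\mathsf T}Y)|^2$, where $Y^{\mathsf T}$ is a $2n\times k$ block of the interferometer [2, 3]. The Gaussian model replaces $Y$, up to scale, by a matrix $X$ with independent $\mathcal{CN}(0,1)$ entries. All our results concern this model.

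For $x_1,\dots,x_{2r}\in\mathbb C^k$, put
$$
h(x_1,\dots,x_{2r}):=\sum_{\mu}\ \prod_{\{i,j\}\in\mu}x_i^{\mathsf T}x_j, \tag{1}
$$
where $\mu$ ranges over the perfect matchings of $\{1,\dots,2r\}$. The function $h$ is symmetric in its arguments and complex linear in each. Its value on the columns of $X$ is $H_{k,n}=\operatorname{haf}(X^{\mathsf T}X)$.

### 2.1 Main results

Write $\sigma_{k,n}^2:=\mathbb E|H_{k,n}|^2$ and
$$
b_n:=\frac{2\Gamma(n+\frac12)}{\sqrt\pi\,\Gamma(n)}=\frac{(2n-1)!!}{(2n-2)!!},
\qquad
\widetilde B_{k,n}:=b_n\prod_{r=1}^n\frac{k+2r-2}{k-2r+1}. \tag{2}
$$

**Theorem 2.1 (Quadratic small balls at every center).** *Let $n\ge1$ and $k\ge2n$. Then $H_{k,n}$ has a continuous density bounded by $\widetilde B_{k,n}/(\pi\sigma_{k,n}^2)$. In particular, for all $z\in\mathbb C$ and $\varepsilon\ge0$,*
$$
\mathbb P\{|H_{k,n}-z|\le\varepsilon\sigma_{k,n}\}\le\min\{1,\widetilde B_{k,n}\varepsilon^2\}. \tag{3}
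$$
*The coefficient satisfies*
$$
0\le\log\frac{\widetilde B_{k,n}}{b_n}-\frac{2n^2-n}{k}\le\frac{2n^3}{k(k-2n+1)}. \tag{4}
$$

*Proof.* See Section 6, and Appendix A for Eq. (4). ∎

**Corollary 2.2 (The main theorem of [4]).** *Let $n\ge1$ and $k\ge4n$, and put*
$$
B_{k,n}:=b_n\frac{k}{k-1}\prod_{r=2}^n\frac{k+2r-2}{k-4r+1}.
$$
*For all $z\in\mathbb C$ and $\varepsilon\ge0$,*
$$
\mathbb P\{|H_{k,n}-z|\le\varepsilon\sigma_{k,n}\}\le\min\{1,B_{k,n}\varepsilon^2\}. \tag{5}
$$
*Moreover,*
$$
B_{k,n}\le b_n\exp\left\{\frac{3n^2-2}{k}+\frac{9n^3}{k(k-4n+1)}\right\}, \tag{6}
$$
*and $B_{k,n}\to b_n$ as $k\to\infty$ with $n$ fixed. For $k\ge8n$,*
$$
B_{k,n}=b_n\exp\left(\frac{3n^2}{k}+\theta_{k,n}\right),\qquad|\theta_{k,n}|\le\frac2k+\frac{94n^3}{k^2}. \tag{7}
$$

*Proof.* The factor $r=1$ in Eq. (2) is $k/(k-1)$, and $k-2r+1>k-4r+1>0$ for $2\le r\le n$. Hence $\widetilde B_{k,n}\le B_{k,n}$, and Eq. (3) implies Eq. (5). The statements about $B_{k,n}$ are proved in Appendix A. ∎

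The theorem for independent entries [4, 9] follows by a limit, as in [4].

**Corollary 2.3 (Symmetric Gaussian matrices).** *Let $H_n^{\rm sym}$ be the hafnian of a symmetric $2n\times2n$ matrix with independent $\mathcal{CN}(0,1)$ entries above the diagonal. For all $z\in\mathbb C$ and $\varepsilon\ge0$,*
$$
\mathbb P\left\{|H_n^{\rm sym}-z|\le\varepsilon\sqrt{(2n-1)!!}\right\}\le\min\{1,b_n\varepsilon^2\}.
$$

*Proof.* See Appendix B. ∎

### 2.2 Proof strategy

Condition on the last column $x$. Every other column is the sum of a Gaussian vector in the hyperplane $\{y:x^{\mathsf T}y=0\}$ and a multiple of a common normal vector $u$. Section 4 shows that moving all these multiples of $u$ into the first column can only increase the modulus of the characteristic function. After this move $x$ can be matched only to the first column, so the hafnian factors. Section 5 iterates the step, and Section 6 applies Fourier inversion once.

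## 3 Gaussian conventions and exact scale

The law $\mathcal{CN}(0,1)$ has density $\pi^{-1}e^{-|z|^2}$, so a variable $\xi$ with this law satisfies $\mathbb Ee^{i\operatorname{Re}(w\xi)}=e^{-|w|^2/4}$.

Norms and orthogonality in $\mathbb C^k$ are Hermitian. For a complex subspace $L$, we write $P_L$ for the orthogonal projection and $\overline L$ for the conjugate subspace. A random vector is *standard Gaussian in $L$* if its coordinates in an orthonormal basis of $L$ are independent $\mathcal{CN}(0,1)$ variables. We use three familiar properties.

- Its law is unchanged by multiplication by a unit scalar. The joint law of two independent copies $(y,y')$ is unchanged by any real orthogonal $2\times2$ matrix acting on the pair.
- Its projections onto mutually orthogonal subspaces of $L$ are independent and standard Gaussian in those subspaces.
- Its squared norm has law $\operatorname{Gamma}(\dim L,1)$.

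We write $G_a$ or $G_a'$ for $\operatorname{Gamma}(a,1)$ variables. For $a>1$, $\mathbb EG_a^{-1}=1/(a-1)$.

The normalization is due to Ehrenberg et al. [5]. We include the short derivation from [6].

**Proposition 3.1 (Second moment).** *For $k,n\ge1$,*
$$
\sigma_{k,n}^2=(2n-1)!!\prod_{r=1}^{n}(k+2r-2).
$$

*Proof.* Let $g,g'$ be independent $N(0,I_k)$ vectors in $\mathbb R^k$. Wick's formula [11] gives $h(x_1,\dots,x_{2n})=\mathbb E_g\prod_j g^{\mathsf T}x_j$ for real $x_j$, and hence for complex $x_j$ by multilinearity. Use $g$ for $H_{k,n}$ and $g'$ for its conjugate, and average over the columns first:
$$
\mathbb E|H_{k,n}|^2=\mathbb E(g^{\mathsf T}g')^{2n}=(2n-1)!!\,\mathbb E\|g\|^{2n}.
$$
The last expectation is the $n$th moment of $\chi_k^2$, which is the stated product. ∎

## 4 Fourier compression for symmetric multilinear forms

This section uses nothing about the hafnian beyond symmetry and multilinearity.

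**Lemma 4.1 (Shift compression).** *Let $m\ge2$, and let $F:(\mathbb C^k)^m\to\mathbb C$ be symmetric and complex linear in each argument. Let $y_1,\dots,y_m$ be independent standard Gaussian vectors in a subspace $L$, and fix $u\in\mathbb C^k$. For $\xi\in\mathbb C^m$, put*
$$
\Phi_F(\xi):=\mathbb E\exp\bigl(i\operatorname{Re}F(y_1+\xi_1u,\dots,y_m+\xi_mu)\bigr).
$$
*Then $\Phi_F(\|\xi\|,0,\dots,0)$ is real, and*
$$
|\Phi_F(\xi)|\le\Phi_F(\|\xi\|,0,\dots,0). \tag{8}
$$

*Proof.* **Two real shifts.** Let $T$ be a real valued symmetric $\mathbb R$-bilinear form on $\mathbb C^k$, and put $Q(v)=T(v,v)/2$. For independent standard Gaussian vectors $y,y'$ in $L$ and real $a,b,s$, set
$$
\chi(a,b):=\mathbb Ee^{iT(y+au,\;y'+bu)},\qquad\psi(s):=\mathbb Ee^{iQ(y+su)}.
$$
The polarization identity reads
$$
T(v,v')=Q\left(\frac{v+v'}{\sqrt2}\right)-Q\left(\frac{v-v'}{\sqrt2}\right).
$$
Since $(y\pm y')/\sqrt2$ are again independent and standard Gaussian in $L$, it gives
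$$
\chi(a,b)=\psi\left(\frac{a+b}{\sqrt2}\right)\overline{\psi\left(\frac{a-b}{\sqrt2}\right)}. \tag{9}
$$

The rotation $(v,v')\mapsto(v\cos\vartheta+v'\sin\vartheta,\,-v\sin\vartheta+v'\cos\vartheta)$ preserves both $Q(v)+Q(v')$ and the law of $(y,y')$. Therefore
$$
\psi(s)\psi(s')=\mathbb Ee^{i[Q(y+su)+Q(y'+s'u)]}
$$
depends only on $s^2+s'^2$. Conjugating one factor does not change the modulus of a product, so Eq. (9) shows that $|\chi(a,b)|$ depends only on $a^2+b^2$. It also shows that $\chi(a,0)=|\psi(a/\sqrt2)|^2\ge0$. Thus
$$
|\chi(a,b)|=\chi\bigl(\sqrt{a^2+b^2},0\bigr). \tag{10}
$$

**Real $\xi$.** Fix $j\ge2$ and condition on all the Gaussian vectors except $y_1$ and $y_j$. As a function of arguments $1$ and $j$, $\operatorname{Re}F$ is a form $T$ as above. Averaging Eq. (10) gives $|\Phi_F(\xi)|\le\Phi_F(\xi')$, where $\xi'$ is obtained from $\xi$ by replacing $(\xi_1,\xi_j)$ with $\bigl(\sqrt{\xi_1^2+\xi_j^2},0\bigr)$. Doing this for $j=2,\dots,m$ in turn proves Eq. (8).

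**Complex $\xi$.** Write $\xi_j=\omega_j|\xi_j|$ with $|\omega_j|=1$, and let $\omega=\omega_1\cdots\omega_m$. Replacing each $y_j$ by $\omega_jy_j$ shows that $\Phi_F(\xi)=\Phi_{\omega F}(|\xi_1|,\dots,|\xi_m|)$. The real case bounds its modulus by $\Phi_{\omega F}(\|\xi\|,0,\dots,0)$. The second argument now has no shift, so replacing $y_2$ by $\overline\omega y_2$ removes the factor $\omega$. ∎

## 5 Hyperplane descent

For integers $r\ge1$ and $d\ge2r$, define a product of independent Gamma variables by
$$
Z_{d,r}:=\prod_{s=1}^{r}G_{d-2s+2}\ \prod_{s=2}^{r}G'_{2s-1}.
$$
Thus $Z_{d,1}=G_d$. For $r\ge2$, $Z_{d,r}$ has the law of $G_d\,G'_{2r-1}\,Z_{d-2,r-1}$ with independent factors.

**Proposition 5.1 (Gamma comparison on a subspace).** *Let $r\ge1$, let $L\subseteq\mathbb C^k$ have codimension $c$, and assume that $d:=k-2c\ge2r$. If $x_1,\dots,x_{2r}$ are independent standard Gaussian vectors in $L$, then for every $w\in\mathbb C$,*
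$$
\left|\mathbb Ee^{i\operatorname{Re}(w\,h(x_1,\dots,x_{2r}))}\right|\le\mathbb Ee^{-|w|^2Z_{d,r}/4}. \tag{11}
$$

*Proof.* Put $m=2r-1$, $x=x_{2r}$ and $v=P_L\overline x$, so that $x^{\mathsf T}y=v^*y$ for every $y\in L$.

The subspace $L\cap\overline L$ has dimension at least $k-2c=d$. Fix a $d$-dimensional subspace $L_0$ of it. Then
$$
\|v\|^2=\|P_{\overline L}\,x\|^2\ge\|P_{L_0}x\|^2=:G_d. \tag{12}
$$
The inequality holds because $L_0\subseteq\overline L$, and the last variable has law $\operatorname{Gamma}(d,1)$ because $L_0\subseteq L$. In particular, $v\ne0$ almost surely.

Condition on $x$. Put $u=v/\|v\|$ and $L'=L\cap u^\perp$, and decompose
$$
x_j=y_j+\xi_ju\qquad(1\le j\le m).
$$
Given $x$, the $y_j$ are standard Gaussian in $L'$, the $\xi_j$ are $\mathcal{CN}(0,1)$, and all are independent. By construction,
$$
x^{\mathsf T}y_j=0,\qquad x^{\mathsf T}u=\|v\|. \tag{13}
$$

We now induct on $r$. If $r=1$, then $h(x_1,x)=\|v\|\xi_1$. The left side of Eq. (11) equals $\mathbb Ee^{-|w|^2\|v\|^2/4}$, and Eq. (12) gives the claim.

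If $r\ge2$, condition also on $\xi=(\xi_1,\dots,\xi_m)$, and apply Lemma 4.1 in $L'$ to the form $F=w\,h(\,\cdot\,,\dots,\,\cdot\,,x)$. In the compressed hafnian, Eq. (13) kills every matching except those that pair $x$ with the first argument. Hence
$$
h(y_1+\|\xi\|u,\;y_2,\dots,y_m,\;x)=\|v\|\,\|\xi\|\,h(y_2,\dots,y_m).
$$
The subspace $L'$ has codimension $c+1$, so the induction hypothesis applies to it with parameters $(d-2,r-1)$. Using it at $w\|v\|\|\xi\|$, and then Eq. (12), we obtain
$$
\begin{aligned}
\left|\mathbb E\bigl[e^{i\operatorname{Re}(w\,h(x_1,\dots,x_{2r}))}\,\big|\,x,\xi\bigr]\right|
&\le\mathbb E_y\exp\bigl(i\operatorname{Re}(w\|v\|\|\xi\|\,h(y_2,\dots,y_m))\bigr)\\
&\le\mathbb E_Z\exp\bigl(-|w|^2\,G_d\,\|\xi\|^2\,Z_{d-2,r-1}/4\bigr).
\end{aligned}
$$
Here $\mathbb E_Z$ averages over an independent copy of $Z_{d-2,r-1}$. Given $x$, the variable $\|\xi\|^2$ has law $\operatorname{Gamma}(2r-1,1)$, so it is independent of $G_d$. Averaging over $x$ and $\xi$ proves Eq. (11). ∎

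## 6 Density bound and proof of Theorem 2.1

We use Fourier inversion in the following form. If the characteristic function $\phi$ of a probability law on $\mathbb R^2$ is integrable, then the law has a continuous density bounded by $(2\pi)^{-2}\int|\phi|$.

*Proof of Theorem 2.1.* Put $\phi(w)=\mathbb Ee^{i\operatorname{Re}(wH_{k,n})}$. Up to the reflection $w\mapsto\overline w$, this is the characteristic function of $H_{k,n}$ on $\mathbb C=\mathbb R^2$. Proposition 5.1 with $L=\mathbb C^k$ and Tonelli's theorem give
$$
\frac1{4\pi}\int_{\mathbb C}|\phi(w)|\,\mathrm d^2w
\le\mathbb EZ_{k,n}^{-1}
=\frac1{(2n-2)!!}\prod_{r=1}^n\frac1{k-2r+1}
=\frac{\widetilde B_{k,n}}{\sigma_{k,n}^2}. \tag{14}
$$
The first equality holds because $k\ge2n$ makes every Gamma shape at least two. The second is Proposition 3.1.

Thus $H_{k,n}$ has a continuous density bounded by $\widetilde B_{k,n}/(\pi\sigma_{k,n}^2)$. Integrating over a disk of area $\pi\varepsilon^2\sigma_{k,n}^2$ proves Eq. (3). ∎

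## 7 The remaining range of row dimensions

The descent loses two rows for each matched pair, which accounts for the hypothesis $k\ge2n$. Theorem 2.1 gives a bounded density in the range $2n\le k<4n$, which was left open in [4]. It makes no claim for $k<2n$.

If $n^2/k\le D\log n$, Eq. (4) gives $\widetilde B_{k,n}=O(n^{2D+1/2})$, compared with $O(n^{3D+1/2})$ from Eq. (7). The exponent improves, but the regime in which the coefficient is polynomial stays the same. Whether $n^2/k=O(\log n)$ is necessary for polynomial small-ball bounds, as asked in [4], is not settled here.

## Appendix A. Coefficient estimates

For $0\le s\le t<1$,
$$
0\le\log\frac{1+s}{1-t}-(s+t)\le\frac{t^2}{2(1-t)}.
$$
This follows by adding the bounds
$$
s-\frac{s^2}{2}\le\log(1+s)\le s,\qquad t+\frac{t^2}{2}\le-\log(1-t)\le t+\frac{t^2}{2(1-t)}.
$$
Consequently, if $0\le\alpha_r\le\beta_r\le\beta<k$ for $1\le r\le n$, then
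$$
0\le\log\prod_{r=1}^n\frac{k+\alpha_r}{k-\beta_r}-\frac1k\sum_{r=1}^n(\alpha_r+\beta_r)\le\frac{n\beta^2}{2k(k-\beta)}. \tag{15}
$$

For $\widetilde B_{k,n}/b_n$, take $\alpha_r=2r-2$, $\beta_r=2r-1$ and $\beta=2n-1$. The sum is $2n^2-n$, and Eq. (4) follows.

For $B_{k,n}/b_n$, keep the same $\alpha_r$ and take $\beta_1=1$, $\beta_r=4r-1$ for $r\ge2$, and $\beta=4n-1$. The sum is $3n^2-2$, so
$$
0\le\log\frac{B_{k,n}}{b_n}-\frac{3n^2-2}{k}\le\frac{8n^3}{k(k-4n+1)}.
$$
This proves Eq. (6) and the limit $B_{k,n}\to b_n$. If $k\ge8n$, then $k-4n+1\ge k/2$. Hence $-2/k\le\theta_{k,n}\le16n^3/k^2$, which implies Eq. (7).

Finally, log-convexity of the Gamma function gives $\Gamma(n+\frac12)^2\le n\Gamma(n)^2$, so $b_n\le2\sqrt{n/\pi}$.

## Appendix B. Symmetric Gaussian limit

*Proof of Corollary 2.3.* Fix $n$. Within one row $a$ of $X$, the products $X_{ai}X_{aj}$ with $i<j$ are centered, with identity covariance and zero pseudocovariance. By the central limit theorem, the entries of $k^{-1/2}X^{\mathsf T}X$ above the diagonal converge jointly in law to independent $\mathcal{CN}(0,1)$ variables as $k\to\infty$.

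The hafnian is a homogeneous polynomial of degree $n$ in these entries, and $k^{-n}\sigma_{k,n}^2\to(2n-1)!!$. Therefore $H_{k,n}/\sigma_{k,n}$ converges in law to $H_n^{\rm sym}/\sqrt{(2n-1)!!}$.

Since $\widetilde B_{k,n}\to b_n$, Eq. (3) and the Portmanteau theorem bound the limiting probability of any open disk of radius $\varepsilon'$ by $b_n\varepsilon'^2$. Let $\varepsilon'\downarrow\varepsilon$. ∎
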